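\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\IR}{\mathbf R}
\newcommand{\IC}{\mathbf C}
\newcommand{\IZ}{\mathbf Z}
\newcommand{\IE}{\mathbf E}
\newcommand{\ca}{\mathcal A}
\newcommand{\cn}{\mathcal N}
\newcommand{\cl}{\mathcal L}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\begin{document}
\title{The converse of the character formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Connes' character formula shows that the Hochschild class of the Chern
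character of a smooth $\cl^{(p,\infty)}$-summable Breuer-Fredholm module is
given by a finite trace and a derivation. We prove that the converse holds
if and only if $p=1$. For $p=1$ every cyclic cocycle of this form is a Chern
character, and it comes from one of Lesch's modules for a flow. The reason
is that every trace preserving derivation of a finite von Neumann algebra,
with values in $L^2$, can be integrated to a flow on a larger finite
algebra. For each $p\geq2$ we find a new obstruction to summability, and
with it a counterexample on a finitely generated group. For $p\geq 3$ the
group is amenable.
\end{abstract}
\maketitle

\section{\bf Introduction}

Let $(\cn,D)$ be an $\cl^{(p,\infty)}$-summable Breuer-Fredholm module for a
$*$-algebra $\ca$. Under a mild smoothness assumption, its Chern character
has the same Hochschild class as a non-zero multiple of
\begin{equation}\label{connes}
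(a_0,\dots,a_p)\mapsto
\tau_\omega\big(\gamma a_0[D,a_1]\cdots[D,a_p](1+D^2)^{-p/2}\big).
\end{equation}
This is the character formula of Connes (\cite{Co3}, IV.2.$\gamma$), proved
for general semifinite $\cn$ in \cite{CPRS}. For $p=1$, Carey, Phillips and
Sukochev \cite{CPS} showed that \eqref{connes} computes spectral flow with
no smoothness assumption. They deduced Lesch's index theorem \cite{L} for a
flow with an invariant trace.

In the smooth case $x\mapsto\tau_\omega(x(1+D^2)^{-p/2})$ is a finite trace
on the algebra generated by $\gamma$, $\ca$ and $[D,\ca]$. So a Hochschild
class must pass two tests if it is to be the character of such a
$p$-dimensional geometry. It must come from cyclic cohomology, and it must be
expressible by a finite trace and a derivation. We ask whether these
conditions are enough to produce a module.

For ordinary Fredholm modules they are not, since indices are integers and
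the trace has to be a hypertrace \cite{Co2}. See \cite{Pu} and \cite{GM} for
other obstructions to finite summability. When $\cn$ may be of type $II$,
neither integrality nor amenability is required. We answer the question in
this setting for every $p$ (Theorem 1.2). We know of no earlier treatment for
general algebras.

For $p=1$ the answer is yes, and Lesch's example turns out to be universal
(Theorem 3.2). In particular every $\cl^{(1,\infty)}$-summable module can be
replaced by one with an exact Weyl law and meromorphic zeta functions,
without changing its cocycle or its volume.

The main step is Theorem 2.1, which integrates an arbitrary trace preserving
derivation to a flow on a larger algebra. It is a noncommutative counterpart
of Smirnov's decomposition of a divergence free vector field into curves
\cite{Sm}. Bratteli and Robinson \cite{BR1} obtain a flow on the original
algebra under a hypothesis of essential self-adjointness, and a recent
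criterion of that type is Proposition 4.1 of \cite{GW}. The closest work is
that of Dabrowski \cite{Da}, who dilates the semigroups of certain coercive
Dirichlet forms whose antisymmetric part is a derivation. A pure derivation
is not coercive, although Theorem 2.1 can probably also be reached from his
construction by a limiting argument. We give a short independent proof using
the semicircular systems of Shlyakhtenko \cite{Sh}.

For $p\geq2$ the answer is no. The differential $[F,\cdot\,]$ of a module is
inner, which permits a summation by parts and then a Fourier transform over
any commuting family of unitaries. This yields inequalities which a general
trace and derivation can violate. The violation comes from Pauli matrices. It
is of the same nature as the failure of von Neumann's inequality in several
variables \cite{Va} and the unbounded violation of tripartite Bell
inequalities \cite{PW}. Our use of Pauli matrices was suggested by \cite{BV}.

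Section 2 integrates derivations and Section 3 treats $p=1$. Section 4
collects what is needed for the counterexamples, which are given in Section
5 for $p\geq3$ and in Section 6 for $p=2$.

\subsection{\bf Notation}
We write $\cn$ for a von Neumann algebra with a faithful normal semifinite
trace $\tau$. The ideals $\cl^q$ and $\cl^{(p,\infty)}$ of $\cn$ and the
Dixmier trace $\tau_\omega$ are those of \cite{CPS}, with $\omega$ as in
Theorem 1.5 there. A {\bf tracial algebra} is a von Neumann algebra $M$ with
a faithful normal finite trace $\tr$. Inner products are linear in the first
variable, and $\IE$ denotes an average. Hochschild and cyclic cohomology are
algebraic.

An unbounded module for a unital $*$-algebra $\ca$ consists of a unital
$*$-homomorphism $\ca\to\cn$, which we suppress and which need not be
injective, and a self-adjoint $D$ affiliated with $\cn$ such that each
$a\in\ca$ preserves $\dom D$ and $[D,a]$ is bounded. It is
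$\cl^{(p,\infty)}$-summable if $(1+D^2)^{-1/2}\in\cl^{(p,\infty)}$. A
$q$-summable bounded module has instead a self-adjoint unitary $F\in\cn$ with
$[F,\ca]\subset\cl^q$.

Modules have the parity of $p$. For even $p$ there is a grading $\gamma$
commuting with $\ca$ and anticommuting with $D$ or $F$, and for odd $p$ we
put $\gamma=1$. If $q\leq p+1$ the Chern character is, up to a constant which
we omit, the cyclic cocycle
$$\Ch_F(a_0,\dots,a_p)=\tfrac12\tau(\gamma F[F,a_0]\cdots[F,a_p]).$$
The Chern character of an $\cl^{(p,\infty)}$-summable unbounded module is
that of a bounded module which is $q$-summable for all $q>p$ (\cite{CPRS},
Section 2).

\subsection{\bf Tracial cocycles}

\begin{defn}
Let $M$ be a tracial algebra and $\pi:\ca\to M$ a unital $*$-homomorphism.
Let $\delta:\ca\to M$ be linear with $\delta(a^*)=\delta(a)^*$ and
$\delta(ab)=\delta(a)\pi(b)+\pi(a)\delta(b)$. Let $\gamma=1$ for odd $p$. For
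even $p$ let $\gamma\in M$ be a self-adjoint unitary commuting with
$\pi(\ca)$ and anticommuting with $\delta(\ca)$. The Hochschild cocycle
$$\phi(a_0,\dots,a_p)=\tr(\gamma\pi(a_0)\delta(a_1)\cdots\delta(a_p))$$
is called {\bf tracial}. It is {\bf admissible} if in addition it is
Hochschild cohomologous to a cyclic cocycle.
\end{defn}

\begin{thm}
(i) Let $\phi$ be an admissible $1$-cocycle on any unital $*$-algebra. Then
there is an $\cl^{(1,\infty)}$-summable module $(\cn,D)$ such that, with
$F=2\chi_{[0,\infty)}(D)-1$,
$$\phi(a,b)=\tfrac i2\Ch_F(a,b)
=\tfrac i2\tau_\omega\big(a[D,b](1+D^2)^{-1/2}\big).$$
(ii) For each $p\geq2$ there are a finitely generated group $\Gamma$ and an
admissible $p$-cocycle $\phi$ on $\IC\Gamma$ whose Hochschild class is not a
linear combination of classes of Chern characters of $q$-summable bounded
modules with $q<p+1$. For $p\geq3$ we can take $\Gamma$ amenable, and for
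$p=3$ we can take $\phi$ itself to be cyclic.
\end{thm}

\section{\bf Integration of derivations}

In this section $M$ is a tracial algebra, $\ca\subset M$ is a weakly dense
unital $*$-subalgebra, and $\delta:\ca\to L^2(M)$ is a $*$-derivation with
$\tr\circ\,\delta=0$. We may assume that $\tr(1)=1$.

\begin{thm}
There are a tracial algebra $\widetilde M\supset M$, whose trace extends that
of $M$, and a weakly continuous trace preserving action $\alpha$ of $\IR$ on
$\widetilde M$ such that
$$\alpha_t(a)-a=\int_0^t\alpha_r(\delta a)\,dr\qquad(a\in\ca,\ t\in\IR).$$
\end{thm}

A {\bf Markov map} is a unital, completely positive, trace preserving map
$\eta:M\to M$. It extends to a contraction of $L^2(M)$, and its adjoint
$\eta^*$ is again a Markov map. Our first lemma uses a non-symmetric
Dirichlet form of the kind studied in \cite{GIS}.

\begin{lemma}
For each $s>0$ there is a Markov map $\eta$ such that
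$\eta(a-s\delta a)=a=\eta^*(a+s\delta a)$ for all $a\in\ca$.
\end{lemma}

\begin{proof}
The operator $\delta$ is skew-symmetric. Let $\bar\delta$ be its closure, and
let $f\in C^1(\IR)$ be increasing with bounded derivative. We claim that for
self-adjoint $x\in\dom\bar\delta$,
\begin{equation}\label{chain}
f(x)\in\dom\bar\delta,\qquad \ip{\bar\delta x}{f(x)}=0,\qquad
\ip{\bar\delta x}{\bar\delta f(x)}\geq0.
\end{equation}
If $x\in\ca$ and $g$ is a polynomial, then $\delta g(x)$ is obtained by
applying to $\delta x$ the divided difference of $g$, evaluated at left and
right multiplication by $x$. Also $\tr(g'(x)\delta x)=\tr(\delta g(x))=0$.
Approximation in $C^1$ gives \eqref{chain}, together with
$\|\bar\delta f(x)\|_2\leq\|f'\|_\infty\|\delta x\|_2$. For general $x$ take
self-adjoint $x_n\in\ca$ tending to $x$ in the graph norm. Then
$f(x_n)\to f(x)$ in $L^2$ and $\bar\delta f(x_n)$ is bounded. So
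$f(x)\in\dom\bar\delta$ and $\bar\delta f(x_n)\to\bar\delta f(x)$ weakly,
which proves the claim.

For $\epsilon>0$ consider the form
$$\mathcal E(x,z)=\ip{x-s\bar\delta x}{z}
+\epsilon\ip{\bar\delta x}{\bar\delta z}$$
on $\dom\bar\delta$. Its real part on the diagonal is
$\|x\|_2^2+\epsilon\|\bar\delta x\|_2^2$. By the Lax-Milgram theorem each
$y\in L^2(M)$ determines a unique $x=G_\epsilon y$ with
$\mathcal E(x,z)=\ip yz$ for all $z$. The map $G_\epsilon$ is a contraction
which preserves adjoints, the unit and (take $z=1$) the trace. Its adjoint is
obtained by replacing $s$ with $-s$.

Let $y\geq0$, and choose $f$ to vanish on $[0,\infty)$ and to be negative
elsewhere. By \eqref{chain},
$$0\leq\tr(xf(x))\leq\mathcal E(x,f(x))=\tr(yf(x))\leq0,$$
so $x\geq0$. The same argument applies to matrices over $M$, so $G_\epsilon$
is a Markov map.

For $d=G_\epsilon(a-s\delta a)-a$ we have
$\mathcal E(d,d)=-\epsilon\ip{\delta a}{\bar\delta d}$, and hence
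$\|d\|_2^2\leq\epsilon\|\delta a\|_2^2/4$. The same holds for $-s$. Any weak
operator limit point of $G_\epsilon$ as $\epsilon\to0$ will serve as $\eta$.
\end{proof}

A Markov map need not be the compression of an automorphism of a larger
tracial algebra \cite{HM}. The following modification of it always is.

\begin{lemma}
There are constants $0\leq p_j\leq(j+1)^{-2}$, with $\sum_{j\geq0}p_j=1$,
which have the following property. Given a Markov map $\eta$, put
$\Psi=\sum_jp_j\eta(\eta^*\eta)^j$. Then there are a tracial algebra
$M_1\supset M$ and a unitary $u\in M_1$ with
$$\tr(u^{-k}xu^ky)=\tr(\Psi^k(x)y)\qquad(x,y\in M,\ k\geq0).$$
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the Hilbert $M$-bimodule generated by a vector $\xi$ with
$\ip{x\xi y}{\xi}=\tr(\eta(x)y)$. Form the full Fock space of
$\mathcal H\oplus\overline{\mathcal H}$ over $M$, with vacuum $\Omega$. The
creation operators $\ell,\bar\ell$ of $\xi,\bar\xi$ satisfy, for $x\in M$,
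$$\ell^*x\ell=\eta(x),\quad \bar\ell^*x\bar\ell=\eta^*(x),\quad
\bar\ell^*x\ell=0,\quad \ell^*x\Omega=\bar\ell^*x\Omega=0.$$
Let $M_1$ be the von Neumann algebra generated by $M$ and
$c=\ell+\bar\ell^*$. By \cite{Sh} (see also \cite{KV}), $\Omega$ is a cyclic
and separating trace vector for $M_1$. Let $c=u|c|$ be the polar
decomposition.

The closed subspace $\mathcal K=\{\zeta:\bar\ell^*M\zeta=0\}$ contains
$M\Omega$ and the range of $\ell$. Let $U_0=1$, $U_1=t$ and
$U_{j+1}=tU_j-U_{j-1}$ be the Chebyshev polynomials. Applying $c$ and $c^*$
alternately, we find by induction that for $\zeta\in\mathcal K$,
$$U_{2j}(|c|)\zeta=(\bar\ell\ell)^j\zeta,\qquad
uU_{2j+1}(|c|)\zeta=\ell(\bar\ell\ell)^j\zeta.$$
In particular $\tr U_{2j}(|c|)=0$ for $j>0$, so $|c|$ has the distribution
$\pi^{-1}\sqrt{4-t^2}\,dt$ on $[0,2]$. Thus $c$ is injective, and $u$ is
unitary because $M_1$ is finite.

The $U_{2j+1}$ are an orthonormal basis for this distribution. The
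substitution $t=2\cos\vartheta$ shows that $1=\sum_j\nu_jU_{2j+1}$, where
$$\nu_j=\frac4\pi\int_0^{\pi/2}\sin((2j+2)\vartheta)\sin\vartheta\,d\vartheta
=\frac4\pi\,\frac{(-1)^j(2j+2)}{(2j+2)^2-1}.$$
Put $p_j=\nu_j^2$. Since $u=\sum_j\nu_juU_{2j+1}(|c|)$ in $L^2(M_1)$, for
$\zeta\in\mathcal K\cap M_1\Omega$ we have
$$u\zeta=\sum_j\nu_j\ell(\bar\ell\ell)^j\zeta\in\mathcal K\cap M_1\Omega.$$
If $\zeta'$ is another such vector, the terms of $\ip{xu\zeta}{u\zeta'}$ with
different indices vanish by the definition of $\mathcal K$. Hence
$\ip{xu\zeta}{u\zeta'}=\ip{\Psi(x)\zeta}{\zeta'}$. Apply this $k$ times to
$\ip{xu^ky\Omega}{u^k\Omega}$.
\end{proof}

\begin{lemma}
Let $\eta$ be as in Lemma 2.2 and $\Psi$ as in Lemma 2.3. For $a\in\ca$ we
have $\|\Psi a-a-s\delta a\|_2=o(s)$ as $s\to0$.
\end{lemma}

\begin{proof}
Put $\Lambda=1-\eta^*\eta$ and $b=a-s\delta a$. As
$\operatorname{Re}\ip{\delta a}a=0$,
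$$\|\Lambda^{1/2}b\|_2^2=\|b\|_2^2-\|a\|_2^2=s^2\|\delta a\|_2^2.$$
The identity $\eta^*a=a-s\eta^*\delta a$ and the density of $\ca$ show that
$\eta^*\to1$ strongly. So $\Lambda b=s(\eta^*-1)\delta a=o(s)$, and
$\|\Lambda^{3/4}b\|_2^2=\ip{\Lambda b}{\Lambda^{1/2}b}=o(s^2)$. Since
$1-(1-t)^j\leq(jt)^{3/4}$ on $[0,1]$ and $\eta b=a$,
$$\|\Psi b-a\|_2\leq\sum_jp_j\,j^{3/4}\,\|\Lambda^{3/4}b\|_2=o(s).$$
Thus $\Psi a=a+s\Psi\delta a+o(s)$. In particular $\Psi\to1$ strongly, and
the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem 2.1]
Take $s=1/n$, and let $\beta=\beta_n$ be the automorphism $x\mapsto u^*xu$ of
the resulting algebra $M_1$. For $a\in\ca$ put $d=\beta a-\Psi a$. By Lemma
2.3, for $j\geq1$,
$$\ip{\beta^jd}{d}=\ip{\Psi^ja}a-\ip{\Psi^{j+1}a}{\Psi a}
-\ip{\Psi^ja}a+\ip{\Psi^{j+1}a}{\Psi a}=0.$$
By Lemma 2.4, $\|d\|_2^2=\|a\|_2^2-\|\Psi a\|_2^2=o(1/n)$. Now
$\beta^ka-a=\sum_{j<k}\beta^j(d+\Psi a-a)$, so for each $t>0$,
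\begin{equation}\label{euler}
\max_{0\leq k\leq nt}\Big\|\beta_n^ka-a-\frac1n\sum_{j<k}
\beta_n^j(\delta a)\Big\|_2\longrightarrow0\qquad(n\to\infty).
\end{equation}

Embed $M$ diagonally in a tracial ultraproduct of the algebras $M_1$. Let
$\alpha_t$ be the automorphism $(\beta_n^{\lfloor nt\rfloor})_n$, and let
$\widetilde M$ be generated by the algebras $\alpha_t(M)$. The automorphism
$(\beta_n)_n$ commutes with each $\alpha_t$ and fixes $M$ pointwise by
\eqref{euler}, so it fixes $\widetilde M$ pointwise. It follows that
$\widetilde M$ is invariant and that $\alpha_t\alpha_r=\alpha_{t+r}$ on it.

By \eqref{euler}, $\|\alpha_ta-a\|_2\leq|t|\,\|\delta a\|_2$, so the action on
$\widetilde M$ is continuous. Applying \eqref{euler} both to $a$ and to
another element $a'\in\ca$ gives, for $t>0$,
$$\|\alpha_ta-a-t\delta a\|_2\leq
t\big(2\|\delta a-a'\|_2+t\|\delta a'\|_2\big).$$
As $a'$ is arbitrary, $a$ lies in the domain of the generator of $\alpha$ on
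$L^2(\widetilde M)$, and its image is $\delta a$.
\end{proof}

\section{\bf The $\cl^{(1,\infty)}$-summable case}

For an odd $\cl^{(1,\infty)}$-summable module put $T=(1+D^2)^{-1/2}$ and
$$\phi_D(a,b)=\tfrac i2\tau_\omega(a[D,b]T),\qquad
\vol(D)=\tfrac12\tau_\omega(T).$$
We use two results of \cite{CPS}. By Theorem 3.8 there,
$\tau_\omega(xT)=\lim_{s\to1^+}(s-1)\tau(xT^s)$ whenever $x\in\cn$ and the
limit exists. By Theorem 6.2 there, the spectral flow from $D$ to $uDu^*$ is
$-i\phi_D(u,u^*)$ for every unitary $u\in\ca$.

Let $\alpha$ be a trace preserving flow on a tracial algebra $M$, with
weak$^*$ generator $\delta$. Let $\cn=M\rtimes_\alpha\IR$, with $\alpha_t$
implemented by $e^{itD}$. Then $i[D,x]=\delta x$ for $x\in\dom\delta$
(\cite{BR2}, 3.2.55). Normalise the dual trace (see \cite{CPS}, Section 8) by
\begin{equation}\label{dual}
\tau(xf(D))=\tr(x)\int_\IR f(t)\,dt
\qquad(x\in M,\ f\in L^1\cap L^\infty).
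\end{equation}
Any unital $*$-homomorphism $\ca\to\dom\delta$ makes $(\cn,D)$ a module for
$\ca$. We call it a {\bf Lesch module}. The next lemma is the calculation
behind the index theorem of \cite{L} and \cite{PR}.

\begin{lemma}
A Lesch module is $\cl^{(1,\infty)}$-summable. It has $\vol(D)=\tr(1)$ and
$\phi_D(a,b)=\tr(a\,\delta b)=\frac i2\Ch_F(a,b)$.
\end{lemma}

\begin{proof}
Everything but the last equality follows from \eqref{dual}, since
$(s-1)\int(1+t^2)^{-s/2}dt\to2$. For $x\in\dom\delta$ write
$\tr(x^*\alpha_t(x))=\int e^{itk}d\mu(k)$. Plancherel's theorem gives, for
bounded $f,g\in L^2(\IR)$,
$$\|g(D)xf(D)\|_2^2=\iint|f(t)|^2|g(t+k)|^2\,dt\,d\mu(k).$$
Let $P=\chi_{[0,\infty)}(D)$. By monotone convergence,
$\|PxP^\perp\|_2^2=\int k_+\,d\mu$ and $\|P^\perp xP\|_2^2=\int k_-\,d\mu$. As
$[F,x]=2(PxP^\perp-P^\perp xP)$, we obtain
$$\Ch_F(x^*,x)=2\int k\,d\mu(k)=-2i\tr(x^*\delta x).$$
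Now polarise.
\end{proof}

\begin{thm}
For a bilinear form $\phi$ on a unital $*$-algebra $\ca$ the following are
equivalent:\\
(1) $\phi=\phi_D$ for some $\cl^{(1,\infty)}$-summable module and some
$\omega$,\\
(2) $\phi$ is an admissible $1$-cocycle,\\
(3) $\phi=\phi_D$ for some Lesch module.
\end{thm}

\begin{proof}
Lemma 3.1 shows that (3) implies (1).

Assume (1) and put $\psi(x)=\frac12\tau_\omega(xT)$, a positive functional on
$\cn$. We first check that $\psi$ is a hypertrace (compare \cite{CGS}). With
$R_r=(1+r+D^2)^{-1}$ we have $T=\pi^{-1}\int_0^\infty r^{-1/2}R_r\,dr$ and
$$[R_r,a]=-DR_r[D,a]R_r-R_r[D,a]DR_r.$$
Since $\|DR_r\|_2\leq\|T\|_2$ and
$\|R_r\|_2\leq(1+r)^{-2/3}\|T^{2/3}\|_2<\infty$, the operator $[T,a]$ is of
trace class. Hence $\psi(ax)=\psi(xa)$ for $x\in\cn$ and $a$ in the norm
closure $A$ of $\ca$.

Let $\pi:A\to M$ be the GNS representation of the trace $\psi|_A$. If
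$0\leq x\leq1$ and $a\geq0$, then $0\leq\psi(ax)\leq\psi(a)$. So there is a
unique unital positive map $E:\cn\to M$ with $\psi(ax)=\tr(\pi(a)E(x))$, and
it is an $A$-bimodule map. Thus $\phi$ is tracial, with
$\delta a=E(i[D,a])$.

For $s>1$ the functional $x\mapsto\tau(xT^s)$ is normal and invariant under
conjugation by $e^{itD}$. It therefore vanishes on $[D,a]$, and so does
$\psi$. Hence $\phi(a,b)+\phi(b,a)=i\psi([D,ab])=0$. So $\phi$ is cyclic,
which proves (2).

Assume (2). Coboundaries of degree one are antisymmetric, so $\phi$ is
antisymmetric. Composing $\delta$ with the conditional expectation onto
$\pi(\ca)''$, we may suppose that $\pi(\ca)$ is weakly dense in $M$. If
$\pi(b)=0$, then $\tr(\pi(a)\delta b)=-\tr(\pi(b)\delta a)=0$ for all $a$, so
$\delta b=0$. Thus $\delta$ is a derivation on $\pi(\ca)$, and
$\tr(\delta b)=-\phi(b,1)=0$.

Apply Theorem 2.1. As $\delta$ takes bounded values, $\pi(\ca)$ lies in the
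domain of the weak$^*$ generator of $\alpha$, which extends $\delta$. Lemma
3.1 now gives (3).
\end{proof}

Together with Lemma 3.1 this proves Theorem 1.2(i). Since $E$ is a
contraction, the proof and \eqref{dual} also give the following.

\begin{cor}
For every $\cl^{(1,\infty)}$-summable module $(\cn,D)$ and every $\omega$
there is a Lesch module $(\cn',D')$ with
$$\phi_{D'}=\phi_D,\qquad\vol(D')=\vol(D),\qquad
\|[D',a]\|\leq\|[D,a]\|\quad(a\in\ca).$$
The two modules give the same spectral flow for every unitary of $\ca$. The
spectral projection of $D'$ for $[-r,r]$ has trace exactly $2r\vol(D)$. For
$x$ in the algebra generated by $\ca$ and $[D',\ca]$, the zeta function
$\tau'(x(1+D'^2)^{-s/2})$ is meromorphic on $\IC$.
\end{cor}

\section{\bf Preliminaries for $p\geq2$}

For commuting elements $h,g_1,\dots,g_p$ of $\IC\Gamma$ with $g_j\in\Gamma$,
the chain
$$c(h;g_1,\dots,g_p)=\sum_\sigma\sgn(\sigma)\,h(g_1\cdots g_p)^{-1}\otimes
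g_{\sigma1}\otimes\dots\otimes g_{\sigma p}$$
is a Hochschild cycle. To prove Theorem 1.2(ii) we shall find linear
combinations $c_k$ of these cycles such that
\begin{equation}\label{goal}
\inf_k|\phi(c_k)|>0,\qquad\text{but}\qquad\Ch_F(c_k)\to0
\end{equation}
for every $q$-summable module with $q<p+1$.

Fix such a module. We may suppose that $q\geq p$. We may also suppose that
the representation is unital. Indeed, letting $\Gamma$ act trivially on the
complement of the unit does not change the value of $\Ch_F$ on Hochschild
$p$-cycles, because $HH_p(\IC)=0$. Put $\kappa=1-q/(p+1)>0$, and for
$g\in\Gamma$ and $x\in\cn$ put
$$\alpha_g(x)=gxg^{-1},\qquad\Delta_g=\alpha_g-1,\qquad\text{so that}\quad
[F,g]=-(\Delta_gF)g.$$
From now on $C$ denotes constants depending only on $p$.

\begin{lemma}
Suppose that $\|a_j\|\leq1$ and $\|[F,a_j]\|_q\leq L$ for $0\leq j\leq p$,
where $L\geq2$. For $0<\epsilon\leq1$ put
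$$Y=[F,a_1]\cdots[F,a_p],\quad
e=\chi_{(\epsilon,\infty)}(|[F,a_1]^*|),\quad
e'=\chi_{(\epsilon,\infty)}(|[F,a_p]|).$$
Then $e$ and $e'$ commute with $F$ and $\gamma$ and have trace at most
$(L/\epsilon)^{p+1}$. Each of $\tau(e\gamma Ya_0)$ and $\tau(\gamma a_0Ye')$
differs from $\Ch_F(a_0,\dots,a_p)$ by at most $\epsilon^\kappa L^{p+1}$.
\end{lemma}

\begin{proof}
The first assertion follows from Chebyshev's inequality and the fact that
$F$, and $\gamma$ in the even case, anticommute with every $[F,a]$. For
$X=\gamma Ya_0$ we have $X+FXF=\gamma YF[F,a_0]$, whose trace is
$2\Ch_F(a_0,\dots,a_p)$. Also $\tau(e(X+FXF))=2\tau(eX)$. The remainder is
estimated by H\"older's inequality, using
$$\|(1-e)[F,a_1]\|_{p+1}\leq\epsilon^\kappa L,\qquad
\|[F,a_j]\|_{p+1}\leq2^\kappa L^{1-\kappa}\leq L.$$
For $X=\gamma a_0Y$ we have $X+FXF=\gamma F[F,a_0]Y$, and we argue in the
same way.
\end{proof}

\subsection{\bf Pauli strings}
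Let $R=\overline\bigotimes_{\IZ}M_2(\IC)$, with its normalised trace. A
{\bf string} is a finite tensor product of Pauli matrices and identities.
Strings are self-adjoint unitaries, and any two of them commute or
anticommute. Let $S$ be the set of elements $\pm w$, where $w\neq1$ is a
string.

For $k\geq2$ put $n=2^k$. Let $W_k$ be the set of the $n^2$ strings supported
in $\{1,\dots,k\}$. It is an orthonormal basis of $L^2(M_n(\IC))$, and on
$M_n(\IC)$ we have
\begin{equation}\label{opnorm}
\|x\|\leq n^{1/2}\|x\|_2.
\end{equation}
Let $S_k=S\cap M_n(\IC)$, and let $Q_k$ be the group generated by the
unitaries $e^{i\pi w/4}$ with $w\in S_k$. This is the finite Clifford group
(see \cite{Go}). It contains $S_k$ and $i$, and its scalars are eighth roots
of unity.

Modulo phases $W_k$ is the space $\mathbf F_2^{2k}$, with the symplectic form
given by commutation, and $e^{i\pi w/4}$ acts by conjugation as the
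transvection along $w$. So $Q_k$ induces the whole symplectic group, and the
kernel consists of scalar multiples of strings. By Witt's theorem $Q_k$ is
transitive on $S_k$, and on ordered commuting pairs $(w,w')$ in $S_k$ with
$w'\neq\pm w$.

Let $Q$ be the group of unitaries of $R\rtimes\IZ$ generated by $Q_2$ and the
shift. It is an extension of $\IZ$ by a locally finite group, so it is
amenable. Working from left to right with translates of $Q_2$, we can move
any $w\in S_k$ to a single site, and then to a fixed element of $S_2$, by a
word of length $O(k)$. Every symplectic transformation is a product of $O(k)$
transvections. Hence $Q_k\subset Q$, and the elements of $Q_k$ have word
length $O(k^2)$.

The norm $\|[F,g]\|_q$ is subadditive in $g\in\Gamma$. In both examples below,
all group elements occurring in $c_k$ have word length $O(k^2)$. So we can
apply Lemma 4.1 with
\begin{equation}\label{length}
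L=O(k^2)=O(\log^2n).
\end{equation}

\section{\bf The case $p\geq3$}

We begin with the inequality which all Chern characters satisfy. Let $W$ be a
set with $m$ elements and $\theta$ a function on $W^p$. Let $\|\theta\|_*$ be
the supremum of the $\ell^2(W^{p-2})$ norms of the contractions of $\theta$,
in any two of its variables, with unit vectors of $\ell^2(W)$.

\begin{prop}
Let $g^j_w\in\Gamma$ $(1\leq j\leq p,\ w\in W)$ commute with one another, and
let $\|[F,g^j_w]\|_q\leq L/p$ with $L\geq2$. Put $N=(p+1)(p+3)/2$. Then for
$0<\epsilon\leq1$,
$$\Big|\sum_{\mathbf w\in W^p}\theta(\mathbf w)
\Ch_F\big(c(1;g^1_{w_1},\dots,g^p_{w_p})\big)\Big|
\leq CL^{p+1}\big(\epsilon^\kappa\|\theta\|_1
+\epsilon^{-N}m^{p/2}\|\theta\|_*\big).$$
\end{prop}

\begin{proof}
For commuting group elements put $Z(\emptyset)=1$ and
\begin{align*}
Z(g_1,\dots,g_r)&=\Delta_{g_1}F\cdot\alpha_{g_1}(Z(g_2,\dots,g_r))\\
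&=(-1)^r[F,g_1]\cdots[F,g_r](g_1\cdots g_r)^{-1}.
\end{align*}
We claim that
\begin{equation}\label{parts}
\sum_\sigma\sgn(\sigma)Z(g_{\sigma1},\dots,g_{\sigma r})
=\sum_\sigma\sgn(\sigma)\Delta_{g_{\sigma1}}
\big(FZ(g_{\sigma2},\dots,g_{\sigma r})\big).
\end{equation}
Indeed $\Delta_g(xy)=\Delta_gx\cdot\alpha_g(y)+x\Delta_gy$, so the two sides
differ by $F$ times the antisymmetrisation of
$\Delta_{g_1}Z(g_2,\dots,g_r)$. This vanishes for $r=1$. For $r>1$ it
vanishes by induction, because the operators $\Delta_g$ commute.

Write $e_g(\epsilon)=\chi_{(\epsilon,\infty)}(|\Delta_gF|)$ and
$$A(g)=\alpha_g^{-1}(e_g(\epsilon)\gamma\Delta_gF),\qquad
B(g_3,\dots,g_p)=e_{g_3}(\epsilon^{p+2})FZ(g_3,\dots,g_p).$$
The bound on the traces of the projections in Lemma 4.1 gives
$$\|A\|_1\leq2(L/\epsilon)^{p+1},\quad\|B-FZ\|\leq C\epsilon^{p+2},\quad
\|A\|_2\|B\|_2\leq CL^{p+1}\epsilon^{-N}.$$
Apply Lemma 4.1, then \eqref{parts} in the last $p-1$ variables, and then
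replace $FZ$ by $B$. With an error of at most $C\epsilon^\kappa L^{p+1}$, the
number $\Ch_F(c(1;g_1,\dots,g_p))$ equals
$$(-1)^p\sum_\sigma\sgn(\sigma)\,\tau\big(A(g_{\sigma1})\,
\Delta_{g_{\sigma2}}B(g_{\sigma3},\dots,g_{\sigma p})\big).$$

It remains to sum each of these terms against $\theta$. By symmetry take
$\sigma$ to be the identity, and write $\mathbf w=(w_1,w_2,\mathbf w')$. The
operators $\Delta_{g^2_w}$ on $L^2(\cn)$ are normal, commute, and have norm
at most $2$. By the spectral theorem the operator matrix
$$\Big(\sum_{w_2}\theta(w_1,w_2,\mathbf w')\,
\Delta_{g^2_{w_2}}\Big)_{w_1,\mathbf w'}$$
has norm at most $2m^{1/2}\|\theta\|_*$. It is applied to a vector with
$m^{p-2}$ entries $B$, and the result is paired with a vector with $m$
entries $A$. So the sum is at most
$2m^{p/2}\|\theta\|_*\max\|A\|_2\max\|B\|_2$.
\end{proof}

\begin{proof}[Proof of Theorem 1.2(ii) for $p\geq3$]
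Let $V\subset R$ be the additive group generated by the strings, and put
$\Gamma=V^p\rtimes Q$. This group is amenable. It is finitely generated
because $Q$ is transitive on $S$.

Let $\gamma_1,\dots,\gamma_p$ be anticommuting self-adjoint unitaries
generating a full matrix algebra $\mathcal C$. Let $\gamma\in\mathcal C$ be
the grading for even $p$, and $1$ for odd $p$. Then
$\zeta=\tr(\gamma\gamma_1\cdots\gamma_p)$ has modulus one. The group $\Gamma$
acts on $R'=\mathcal C\otimes R$ through $Q$, and
$$b(v^1,\dots,v^p;r)=\sum_j\gamma_j\otimes v^j$$
is a $1$-cocycle with self-adjoint values. So $\delta(g)=ib(g)g$ defines a
$*$-derivation of $\IC\Gamma$ into $M=R'\rtimes\Gamma$.

The associated tracial cocycle vanishes unless $g_0\cdots g_p=1$, and in that
case
\begin{equation}\label{phi}
\phi(g_0,\dots,g_p)=i^p\tr(\gamma v_1\cdots v_p),\qquad
v_j=(g_1\cdots g_{j-1})\cdot b(g_j).
\end{equation}
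So $\phi$ is the Hochschild cocycle of a group cocycle. Every group cocycle
is cohomologous to an alternating one, which defines a cyclic cocycle
(\cite{Co3}, III.1). Hence $\phi$ is admissible.

Take $W=W_k$, so that $m=n^2$. Let $g^j_w$ be $w$ in the $j$th copy of $V$,
and put
\begin{gather*}
\theta(\mathbf w)=\frac1{p!}\sum_\sigma
\tr(w_{\sigma1}\cdots w_{\sigma p})\in[-1,1],\\
c_k=m^{1-p}\sum_{\mathbf w}\theta(\mathbf w)\,
c(1;g^1_{w_1},\dots,g^p_{w_p}).
\end{gather*}
By \eqref{phi}, $\phi(c_k)=i^p\zeta\,p!\,m^{1-p}\sum\theta(\mathbf w)^2$.
There are at least $(2^{-p}m)^{p-1}$ ways to choose commuting strings
$w_1,\dots,w_{p-1}$. If $w_p$ is their product up to sign, then
$|\theta(\mathbf w)|=1$. So $|\phi(c_k)|\geq2^{-p^2}$.

Since $\theta(\mathbf w)=0$ unless $w_1\cdots w_p$ is a scalar,
$\|\theta\|_1\leq m^{p-1}$. To estimate $\|\theta\|_*$, fix $\sigma$ and
replace two of the strings by elements $x,y\in M_n(\IC)$ with
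$\|x\|_2=\|y\|_2=1$. At least one string $w$ remains, as $p\geq3$. With the
others fixed, the trace has the form $\tr(wa)$, where $a$ is a product of
$x$, $y$ and unitaries. By \eqref{opnorm},
$$\sum_w|\tr(wa)|^2=\|a\|_2^2\leq n.$$
Summing over the other $p-3$ strings gives
$\|\theta\|_*\leq m^{1/4}m^{(p-3)/2}$. By Proposition 5.1,
$$|\Ch_F(c_k)|\leq CL^{p+1}(\epsilon^\kappa+\epsilon^{-N}m^{-1/4}).$$
With $\epsilon=m^{-1/(8N)}$ and \eqref{length}, this proves \eqref{goal}.

For $p=3$ replace $R'$ by $R'\oplus R'^{\,\rm op}$, with the mean of the two
traces, and replace $b$ by $b\oplus(-b)$. In \eqref{phi} this replaces
$\tr(v_1v_2v_3)$ by its antisymmetric part $\frac12\tr(v_1[v_2,v_3])$, so
$\phi(c_k)$ is unchanged. If $g_1g_2g_3=1$ then $v_1+v_2+v_3=0$, so now
$\phi(1,\cdot,\cdot,\cdot)=0$. A normalised Hochschild cocycle with this
property is cyclic.
\end{proof}

\section{\bf The case $p=2$}

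Let $K=\IZ[S]\rtimes Q$, and write $g_w$ for the generator of $\IZ[S]$
corresponding to $w\in S$. Thus the $g_w$ commute, and
$rg_wr^{-1}=g_{rwr^{-1}}$ for $r\in Q$. Let $\mathcal Z$ be the set of
diagonal strings other than $1$. Let $H\subset K$ be the abelian subgroup
generated by the scalars of $Q$ and by the elements $z$ and $g_z$ with
$z\in\mathcal Z$. Our group is the finitely generated HNN extension
$$\Gamma=\langle K,t\mid th=ht\ \text{ for }h\in H\rangle.$$

Let $\chi:\Gamma\to\IZ$ be the homomorphism with $\chi(t)=1$ and $\chi(K)=0$,
and let $\varrho:\Gamma\to Q$ be the retraction which kills $t$ and the
$g_w$. Let $b:\Gamma\to R$ be the cocycle, for conjugation by $\varrho$, with
$b(g_w)=w$ and $b(t)=b(Q)=0$. Let $\bar Q$ be the permutation group induced
by $Q$ on $\bar S=S/\pm$. Put $\bar\Gamma=(\IZ[\bar S]\rtimes\bar Q)\times\IZ$,
and let $x\mapsto\bar x$ be the natural map $\Gamma\to\bar\Gamma$, whose last
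component is $\chi$. Strings and scalars lie in its kernel.

With $\mathcal C,\gamma_1,\gamma_2,\gamma,\zeta$ as in Section 5 for $p=2$,
define
$$M=\mathcal C\otimes(R\rtimes\IZ)\,\bar\otimes\,L(\bar\Gamma),\qquad
\pi(x)=1\otimes\varrho(x)\otimes\bar x,$$
$$\delta(x)=i\big(\chi(x)\gamma_1+\gamma_2\otimes b(x)\big)\pi(x).$$
Let $\phi$ be the associated tracial $2$-cocycle. Expanding the product gives,
for commuting $h,x,y$,
\begin{equation}\label{phi2}
\phi(c(h;x,y))=-2\zeta\big(\chi(x)\tr(\pi(h)b(y))
-\chi(y)\tr(\pi(h)b(x))\big).
\end{equation}

\begin{lemma}
The cocycle $\phi$ is admissible.
\end{lemma}

\begin{proof}
By Connes' exact sequence \cite{Co1} we must show that
$B\phi(x,y)=\phi(1,x,y)-\phi(1,y,x)$ is a coboundary, that is, that it
vanishes on $HH_1(\IC\Gamma)$. This space is spanned by the classes of
$x\otimes y$ with $x,y\in\Gamma$ commuting \cite{Bu}. For these,
$B\phi(x,y)$ is given by \eqref{phi2} with $h=xy$.

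If $\bar h\neq1$, both traces vanish. So let $\bar h=1$. Then
$\chi(y)=-\chi(x)$, and the cocycle identity gives
$$B\phi(x,y)=-2\zeta\,\chi(x)\tr(\pi(h)b(h)).$$
The cocycle identity also shows that $\tr(\pi(h)b(h))$ is a class function
of $h$.

Suppose that $\chi(x)\neq0$. Since $\chi$ vanishes on the vertex stabilisers
of the Bass-Serre tree \cite{Se}, $x$ is hyperbolic. The element $h$ commutes
with $x$, so it acts on the axis of $x$ by a translation. If this translation
were non-zero, some $h^jx^l$ with $l\neq0$ would fix a vertex, although
$\chi(h^jx^l)=l\chi(x)\neq0$. So $h$ fixes an edge, and after conjugating we
have $h\in H$. As $\mathcal Z\to\bar S$ is injective, $\bar h=1$ forces
$h\in Q$. Then $b(h)=0$.
\end{proof}

Let $[i]$ denote the scalar $i$ regarded as an element of $\Gamma$. Then
$f=\frac14\sum_{j=0}^3i^{-j}[i]^j$ is a central projection of $\IC\Gamma$,
and $\pi(f)=1$. For a string $u$, with either sign, put
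$\hat u=fu\in\IC\Gamma$. The map $u\mapsto\hat u$ extends to a
$*$-homomorphism of $M_n(\IC)$. If $u$ commutes with $w\in S$, then $\hat u$
commutes with $g_w$.

In the next two lemmas $\Delta_w$ stands for $\Delta_{g_w}$. Both hold, with
the same proofs, for $\Delta_{g_w^{-1}}$. We assume that $L\geq2$ and
$\|\Delta_wF\|_q\leq L$ for $w\in S_k$.

\begin{lemma}
We have
$\big\|\IE_{w\in S_k}(\Delta_wF)\hat w\big\|_3\leq CLn^{-\kappa/12}$.
\end{lemma}

\begin{proof}
Put $\Phi(x)=\IE_w(\Delta_wx)\hat w$. We first bound $\Phi$ on $L^2(\cn)$.
Exactly half of the strings $u\in W_k$ commute with a given $w$, so
$$\ip{(\Delta_wx)\hat w}{y}
=\IE_{u\in W_k}\ip{\Delta_w\big(x(\hat w\hat u+\hat u\hat w)\big)}{y\hat u}.$$
The operator $J_w:u\mapsto wu+uw$ on $L^2(M_n(\IC))$ has a real symmetric
matrix in the basis $W_k$. So with $\tilde x=\sum_ux\hat u\otimes u$,
$$\ip{\Phi x}y=n^{-2}\ip{(\IE_w\,\Delta_w\otimes J_w)\tilde x}{\tilde y},
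\qquad\|\tilde x\|\leq n\|x\|_2.$$
The $\Delta_w$ are commuting normal operators of norm at most $2$. For
scalars $|\lambda_w|\leq2$, \eqref{opnorm} gives
$$\|\IE_w\lambda_wJ_w\|\leq2n^{1/2}\|\IE_w\lambda_ww\|_2\leq8n^{-1/2}.$$
Thus $\Phi$ has norm at most $8n^{-1/2}$ on $L^2(\cn)$. It has norm at most
$2$ on $\cn$, so by interpolation it has norm at most $Cn^{-1/3}$ on
$L^3(\cn)$.

As $F$ need not lie in $L^3$, we subtract a smoothed copy of it. Let
$m=|S_k|$ and $\rho=n^{1/6}/m\leq\frac12$, and put
$$\bar F=\prod_w(1+\rho\Delta_w)F,\qquad
F_w=\prod_{w'\neq w}(1+\rho\Delta_{w'})F.$$
Each factor is an average of trace preserving automorphisms. Hence
$\|F-\bar F\|_3\leq n^{1/6}L$, so that $\|\Phi(F-\bar F)\|_3\leq CLn^{-1/6}$.
For the same reason $\|\Phi(\bar F)\|_q\leq L$.

Let $\xi_w\in\{0,1\}$ be independent random variables of mean $\rho$, and let
$G$ be the conjugate of $F$ by $\prod_wg_w^{\xi_w}$. Then
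$\IE((\xi_w-\rho)G)=\rho(1-\rho)\Delta_wF_w$. Since $G^2=1$, Bessel's
inequality gives
$$\rho(1-\rho)\sum_w(\Delta_wF_w)^2\leq1.$$
Also $\|\Delta_w\bar F-\Delta_wF_w\|\leq4\rho$. By the Cauchy-Schwarz
inequality,
$$\|\Phi(\bar F)\|\leq(m\rho(1-\rho))^{-1/2}+4\rho\leq Cn^{-1/12}.$$
Therefore
$\|\Phi(\bar F)\|_3\leq\|\Phi(\bar F)\|^\kappa L^{1-\kappa}
\leq CLn^{-\kappa/12}$, which completes the proof.
\end{proof}

Put $\mathcal Z_k=\mathcal Z\cap W_k$ and $Y_w=(\Delta_wF)\hat w$.

\begin{lemma}
We have
$\IE_{r\in Q_k}\big\|\IE_{z\in\mathcal Z_k}Y_{rzr^{-1}}\big\|_3
\leq CLn^{-\kappa/12}$.
\end{lemma}

\begin{proof}
For a function $y$ on $S_k$ put $\Theta y(r)=\IE_zy(rzr^{-1})-\IE_wy(w)$. We
claim that $\Theta$ has norm at most $Cn^{-1/2}$ between the $L^2$ spaces of
the uniform probability measures.

Let $\IE y=0$ and $\IE|y|^2=1$. By the transitivity properties of $Q_k$,
$$\IE_r|\Theta y(r)|^2\leq\frac1{n-1}
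+\big|\IE_{(w,w')}\,y(w)\overline{y(w')}\big|,$$
where $(w,w')$ runs over commuting pairs with $w'\neq\pm w$. The last term
involves only the even part of $y$, which is a function on
$W_k\setminus\{1\}$ with sum zero. The signs of commutation form a Hadamard
matrix of order $n^2$, and so of norm $n$. Hence the sum over distinct
commuting strings is at most $(n/2+1)(n^2-1)$ in modulus. The number of such
pairs is $(n^2-1)(n^2/2-2)$. This proves the claim.

The same bound holds for functions with values in $L^2(\cn)$, and the bound
$2$ holds for bounded functions with values in $\cn$. By interpolation,
$\IE_r\|\Theta Y(r)\|_3\leq CLn^{-1/3}$. Now use Lemma 6.2.
\end{proof}

\begin{proof}[Proof of Theorem 1.2(ii) for $p=2$]
For $r\in Q_k$ and $z\in\mathcal Z_k$ put $w=rzr^{-1}$ and $t_r=rtr^{-1}$.
The elements $\hat w,t_r,g_w$ commute. Let
$$c_k=\IE_{r,z}\,c(\hat w;t_r,g_w).$$
Since $\tr(\pi(\hat w)b(g_w))=\tr(w^2)=1$, formula \eqref{phi2} gives
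$\phi(c_k)=-2\zeta$.

Apply Lemma 4.1 to the two terms of $c(\hat w;t_r,g_w)$, in each case using
the projection which belongs to $t_r$. With an error of at most
$2\epsilon^\kappa L^3$, the number $\Ch_F(c(\hat w;t_r,g_w))$ equals
$$-\tau\big(A_r(\Delta_{g_w}F)\hat w\big)
-\tau\big(A'_r\,\hat w\,\Delta_{g_w^{-1}}F\big),$$
where $A_r=t_r^{-1}e\gamma[F,t_r]$ and $A'_r=[F,t_r]e'\gamma t_r^{-1}$. These
two operators do not depend on $z$, and their norms in $L^{3/2}$ are at most
$2(L/\epsilon)^2$.

Average over $z$ and $r$. Apply Lemma 6.3 to the first term and, after taking
adjoints, to the second. We obtain
$$|\Ch_F(c_k)|\leq CL^3(\epsilon^\kappa+\epsilon^{-2}n^{-\kappa/12}).$$
With $\epsilon=n^{-\kappa/48}$ and \eqref{length}, this proves \eqref{goal}.
\end{proof}

\noindent{\bf Remarks}:
(1) The module in Theorem 1.2(i) need not have the smoothness assumed in
\cite{CPRS}. Lemma 3.1 verifies the character formula for it directly.

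(2) Theorem 1.2(ii) excludes all $\cl^{(p,\infty)}$-summable modules, smooth
or not. It says nothing about $q$-summable modules with $q\geq p+1$.

(3) One may ask the narrower question in which the tracial cocycle itself is
assumed to be cyclic. The answer is yes for $p=1$ and no for $p=3$. We have
not settled it for other $p$.

\begin{thebibliography}{CPRS}

\bibitem[BR1]{BR1} O. Bratteli and D. W. Robinson, \emph{Unbounded
derivations and invariant trace states}, Comm. Math. Phys. {\bf 46} (1976),
31--35.

\bibitem[BR2]{BR2} O. Bratteli and D. W. Robinson, Operator Algebras and
Quantum Statistical Mechanics I, Springer, 1979.

\bibitem[BV]{BV} J. Bri\"et and T. Vidick, \emph{Explicit lower and upper
bounds on the entangled value of multiplayer XOR games}, Comm. Math. Phys.
{\bf 321} (2013), 181--207.

\bibitem[Bu]{Bu} D. Burghelea, \emph{The cyclic homology of the group rings},
Comment. Math. Helv. {\bf 60} (1985), 354--365.

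\bibitem[CGS]{CGS} F. Cipriani, D. Guido and S. Scarlatti, \emph{A remark on
trace properties of K-cycles}, J. Operator Theory {\bf 35} (1996), 179--189.

\bibitem[Co1]{Co1} A. Connes, \emph{Noncommutative differential geometry},
Publ. Math. IHES {\bf 62} (1985), 41--144.

\bibitem[Co2]{Co2} A. Connes, \emph{Compact metric spaces, Fredholm modules
and hyperfiniteness}, Ergodic Theory Dynam. Systems {\bf 9} (1989), 207--220.

\bibitem[Co3]{Co3} A. Connes, Noncommutative Geometry, Academic Press, 1994.

\bibitem[CPRS]{CPRS} A. L. Carey, J. Phillips, A. Rennie and F. A. Sukochev,
\emph{The Hochschild class of the Chern character for semifinite spectral
triples}, J. Funct. Anal. {\bf 213} (2004), 111--153.

\bibitem[CPS]{CPS} A. L. Carey, J. Phillips and F. A. Sukochev,
\emph{Spectral flow and Dixmier traces}, Adv. Math. {\bf 173} (2003),
68--113.

\bibitem[Da]{Da} Y. Dabrowski, \emph{A non-commutative path space approach to
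stationary free stochastic differential equations}, arXiv:1006.4351.

\bibitem[GIS]{GIS} D. Guido, T. Isola and S. Scarlatti, \emph{Non-symmetric
Dirichlet forms on semifinite von Neumann algebras}, J. Funct. Anal.
{\bf 135} (1996), 50--75.

\bibitem[GM]{GM} M. Goffeng and B. Mesland, \emph{Spectral triples and finite
summability on Cuntz-Krieger algebras}, Doc. Math. {\bf 20} (2015), 89--170.

\bibitem[Go]{Go} D. Gottesman, \emph{Stabilizer codes and quantum error
correction}, thesis, Caltech, 1997.

\bibitem[GW]{GW} \L. Grabowski and M. Wirth, \emph{Von Neumann algebras of
limit groups and free complementation}, arXiv:2612.29318.

\bibitem[HM]{HM} U. Haagerup and M. Musat, \emph{Factorization and dilation
problems for completely positive maps on von Neumann algebras}, Comm. Math.
Phys. {\bf 303} (2011), 555--594.

\bibitem[KV]{KV} A. S. Krogager and S. Vaes, \emph{Thin $II_1$ factors with
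no Cartan subalgebras}, arXiv:1611.02138.

\bibitem[L]{L} M. Lesch, \emph{On the index of the infinitesimal generator of
a flow}, J. Operator Theory {\bf 26} (1991), 73--92.

\bibitem[PR]{PR} J. Phillips and I. Raeburn, \emph{An index theorem for
Toeplitz operators with noncommutative symbol space}, J. Funct. Anal.
{\bf 120} (1994), 239--263.

\bibitem[Pu]{Pu} M. Puschnigg, \emph{Finitely summable Fredholm modules over
higher rank groups and lattices}, J. K-Theory {\bf 8} (2011), 223--239.

\bibitem[PW]{PW} D. P\'erez-Garc\'{\i}a, M. M. Wolf, C. Palazuelos,
I. Villanueva and M. Junge, \emph{Unbounded violation of tripartite Bell
inequalities}, Comm. Math. Phys. {\bf 279} (2008), 455--486.

\bibitem[Se]{Se} J.-P. Serre, Trees, Springer, 1980.

\bibitem[Sh]{Sh} D. Shlyakhtenko, \emph{$A$-valued semicircular systems},
J. Funct. Anal. {\bf 166} (1999), 1--47.

\bibitem[Sm]{Sm} S. K. Smirnov, \emph{Decomposition of solenoidal vector
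charges into elementary solenoids, and the structure of normal
one-dimensional flows}, St. Petersburg Math. J. {\bf 5} (1994), 841--867.

\bibitem[Va]{Va} N. Th. Varopoulos, \emph{On an inequality of von Neumann and
an application of the metric theory of tensor products to operators theory},
J. Funct. Anal. {\bf 16} (1974), 83--100.

\end{thebibliography}
\end{document}
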